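\documentclass[10pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\lec}{\lesssim}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ou}{\overline{u}}
\newcommand{\eps}{\epsilon}
\newcommand{\oeps}{\overline{\epsilon}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\tY}{{\widetilde{Y}}}
\newcommand{\oY}{{\overline{Y}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NORM}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
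\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Inflow-outflow via Lie derivatives]{The analytic inflow-outflow problem via Lie derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kukavica, O\.za\'nski, and Sammartino that the incompressible Euler equations in a bounded analytic domain are locally well-posed in analytic spaces when only the normal velocity is prescribed on the boundary. We work in their spaces, with no initial loss of radius, recover their a~priori estimate, and treat all dimensions at once. The pressure is controlled through the invariance of the Helmholtz decomposition under tangential Lie derivatives.
\end{abstract}

\maketitle

\section{Introduction}

This note is about ideal fluids that may cross the boundary of their container. Let $\Omega\subset\mathbb{R}^d$, $d\geq2$, be a bounded domain with analytic boundary and outer unit normal $\nn$, and let $\ou$ be a given divergence-free field on $[0,t_*]\times\Omega$. The inflow-outflow problem asks for a solution of
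\begin{equation}\label{euler}
\p_tu+u\cdot\na u+\na p=0,\quad \dv u=0\quad\text{in }\Omega,
\qquad u\cdot\nn=\ou\cdot\nn\quad\text{on }\p\Omega .
\end{equation}
In terms of $v\coloneqq u-\ou$, with $v(0)=v_0$, it reads
\begin{equation}\label{euler_v}
\p_tv+(v+\ou)\cdot\na(v+\ou)+\na p=-\p_t\ou,\quad \dv v=0\quad\text{in }\Omega,
\qquad v\cdot\nn=0\quad\text{on }\p\Omega .
\end{equation}

Transport by $\ou$ leaves a boundary term in every Sobolev energy estimate, and the theory in finite regularity therefore requires further boundary data and compatibility conditions; see Antontsev, Kazhikhov, and Monakhov~\cite{AKM}, Petcu~\cite{P}, and Gie, Kelliher, and Mazzucato~\cite{GKM}. Kukavica, O\.za\'nski, and Sammartino~\cite{KOS} proved that neither is needed in the analytic class. Their estimates were later used in~\cite{KO} to construct Sobolev solutions. Analyticity is essential here, since in a channel uniqueness fails in every larger Gevrey class~\cite{KOX}. Our aim is to give a simpler proof of the main theorem of~\cite{KOS}.

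We first recall the spaces. Fix a system $T$ of tangential operators $T_k=b_k\cdot\na$, $k=1,\ldots,K$. This means that the fields $b_k$ are analytic near $\oO$, are tangent to $\p\Omega$, and span its tangent space at every point. (Such systems were constructed by Komatsu~\cite{K}; any one will do.) We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and
\[
\|\p^iT^jf\|\coloneqq\sum_{\alpha\in\{1,\ldots,d\}^i}\ \sum_{\beta\in\{1,\ldots,K\}^j}
\|\p_{\alpha_1}\cdots\p_{\alpha_i}T_{\beta_1}\cdots T_{\beta_j}f\| .
\]
Given an integer $r$ and $\eps,\oeps>0$, set
\begin{equation}\label{norms}
\begin{gathered}
\|f\|_{X(\tau)}\coloneqq\sum_{i+j\geq r}c_{ij}\|\p^iT^jf\|,
\qquad c_{ij}\coloneqq\frac{(i+j)^r}{(i+j)!}\,\tau^{i+j-r}\,\oeps^{\,i}\eps^j,\\
\|f\|_{Y(\tau)}\coloneqq\p_\tau\|f\|_{X(\tau)}=\sum_{i+j\geq r+1}\frac{i+j-r}{\tau}\,c_{ij}\|\p^iT^jf\|,\\
\|f\|_{\tX}\coloneqq\|f\|_{X}+\|f\|_{H^r},\qquad
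\|f\|_{\tY}\coloneqq\tau\|f\|_{Y}+\|f\|_{H^r},\qquad
\|f\|_{\oY}\coloneqq\|f\|_{Y}+\|f\|_{H^r}.
\end{gathered}
\end{equation}
When the radius is omitted from the norm of a function of time, it is $\tau(t)$. We suppose that, for some $\tau_0\in(0,1]$,
\begin{equation}\label{data}
\sup_{t\in[0,t_*]}\bigl(\|\ou\|_{\tX(\tau_0)}+\|\ou\|_{\oY(\tau_0)}+\|\p_t\ou\|_{\tX(\tau_0)}\bigr)<\infty .
\end{equation}

\begin{definition}\label{D_sol}
Let $T_0\leq t_*$ and $\tau\colon[0,T_0]\to[0,\tau_0]$. A field $v\in C([0,T_0];L^2)$ is a \emph{solution} of \eqref{euler_v} if $\|v\|_{\tX}\in L^\infty(0,T_0)$, the last two equations in \eqref{euler_v} hold, and there is $p\in L^1(0,T_0;H^1)$ with zero mean such that
\[
v(t)=v_0-\int_0^t\bigl((v+\ou)\cdot\na(v+\ou)+\na p+\p_t\ou\bigr)\,\dd t',\qquad t\in[0,T_0].
\]
\end{definition}

This is less than is required in \cite[Definition~1.1]{KOS}. The remaining requirements appear as \eqref{integrable} below.

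\begin{theorem}[Local well-posedness in analytic spaces]\label{T01}
Let $d\geq2$, let $r>d/2+1$ be an integer (for instance $r=d+1$), and let $\eps$ and $\oeps/\eps$ be sufficiently small, depending on $\Omega$, $T$, and~$r$. Assume \eqref{data}, and let $v_0\in X(\tau_0)$ be divergence-free and tangent to $\p\Omega$. Then for every sufficiently large $M\geq1$, with
\[
\tau(t)\coloneqq\tau_0-Mt,\qquad T_0\coloneqq\tau_0/M,
\]
the system \eqref{euler_v} has a unique solution on $[0,T_0]$. It belongs to $C([0,T_0];\tX(\tau(t)))$ and satisfies
\begin{equation}\label{integrable}
\int_0^{T_0}\bigl(\|v\|_{\oY}+\|p\|_{\tX}+\|\na p\|_{\tX}\bigr)\,\dd t<\infty
\end{equation}
and
\begin{equation}\label{apriori}
\frac{\dd}{\dd t}\|v\|_{\tX}-\dot\tau\|v\|_{Y}
\lec\|v\|_{\tX}\|v\|_{\tY}+\|\ou\|_{\oY}\|v\|_{\tX}+\|\ou\|_{\tX}\|v\|_{\oY}
+\|\ou\|_{\tX}\|\ou\|_{\oY}+\|\p_t\ou\|_{\tX},
\end{equation}
with a constant depending only on $\Omega$, $T$, $r$, $\eps$, and $\oeps$.
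\end{theorem}

Continuity in $\tX(\tau(t))$ means that $\|v(t)\|_{\tX(\tau(t))}$ is continuous and that $\|v(t)-v(t')\|_{\tX(\tau(t))}\to0$ as $t-t'\to0^+$. We show that $\|v\|_{\tX}$ is in fact absolutely continuous. The inequality \eqref{apriori} holds almost everywhere, and thus in integrated form between any two times of $[0,T_0]$; see Remark~\ref{R_all} for its pointwise form.

\begin{remark}[The normalization of $Y$]
For $r=d+1$ this is \cite[Theorem~1.2]{KOS}, except that $Y$ is printed there with $i+j$ in place of $i+j-r$. The two seminorms are within a factor $r+1$ of each other, so the spaces and the right-hand side of \eqref{apriori} are unaffected. On the left-hand side the correction is necessary, and the derivation in \cite{KOS} itself uses $\|\cdot\|_Y=\p_\tau\|\cdot\|_X$. Indeed, in the unit disc take $T=x^\perp\cdot\na$, $\ou=0$, and the steady flow $v=\delta x^\perp$. With the factor $i+j$, the left-hand side would be $Mr\tau^{-1}\sum_{i+j>r}c_{ij}\|\p^iT^jv\|\gtrsim\delta$, while the right-hand side is $O(\delta^2)$.
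\end{remark}

Most of the work in \cite{KOS} goes into product and pressure estimates. The former are proved by a high-low splitting, interpolation, and a case analysis of factorials and powers of~$\tau$. The latter use $H^2$ estimates for $\p^iT^jp$, expansions of $[T^j,\Delta]$ and $[T^j,\na]$, and analytic bounds on the normal and on the distance function; see also \cite{KX} for a recent use of this method. Two observations replace these computations.

First, the $\tX$ norm is equivalent to an exponential generating series of $H^r$ norms. Since $H^r$ is an algebra, a product estimate amounts to multiplying two series. Second, adding one matrix to $T_k$ gives an operator that preserves gradients, and adding another gives one that preserves divergence-free fields tangent to $\p\Omega$. These are the Lie derivatives of $1$-forms and of vector densities. Cauchy's inequality shows that the added matrices change the series only by a relative error $O(\eps\tau)$. Consequently the Helmholtz projection is bounded on $\tX(\tau)$, and the solution is the fixed point of a quadratic map.

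The norms, the iteration with a shrinking radius, and the use of $\oeps/\eps$ to trade normal derivatives for tangential ones are taken from \cite{KOS}, which builds on \cite{K,CKV,KV}. The fixed point argument is a form of the abstract Cauchy-Kovalevskaya theorem~\cite{N}. Scales of analytic spaces were applied to the Euler equations by Baouendi and Goulaouic~\cite{BG}, and generating series by Grenier and Nguyen~\cite{GN}; for impermeable boundaries see also \cite{BB,D}. Commuting tangential Lie derivatives with a projection onto divergence-free fields is an idea of Lindblad~\cite{L1,L2}, who used it for free boundaries in finite regularity. The inequality \eqref{temam} is due to Temam~\cite{Te}. Apart from Sobolev product and trace inequalities, the only result we quote is the classical Neumann estimate \eqref{neumann}.

\section{The general case}\label{sec_gen}

\subsection{Preliminaries}

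Throughout, $0<\oeps\leq\eps\leq1$ and $0\leq\tau\leq1$. Constants $C$ depend only on $\Omega$, $T$, and $r$, while those implicit in $\lec$ and $\simeq$ may also depend on $\eps$ and $\oeps$. Since $r-1>d/2$, the space $H^s$ is an algebra for $s\geq r-1$.

Let $\QQ$ be the orthogonal projection of $L^2(\Omega;\mathbb{R}^d)$ onto $\na H^1(\Omega)$, and let $\PP\coloneqq I-\QQ$. Thus $\QQ f=0$ if and only if $f$ is divergence-free and tangent to $\p\Omega$. For $f\in C^\infty(\oO)$ we have $\QQ f=\na q$, where $\Delta q=\dv f$ and $\p_\nn q=f\cdot\nn$. By the regularity theory for the Neumann problem \cite[Chapter~5, Section~7]{Ta}, $q\in C^\infty(\oO)$ and
\begin{equation}\label{neumann}
\|\QQ f\|_{H^r}\leq C\bigl(\|\dv f\|_{H^{r-1}}+\|f\cdot\nn\|_{H^{r-1/2}(\p\Omega)}\bigr)\leq C\|f\|_{H^r}.
\end{equation}

We call the operators $\oeps\p_k$ and $\eps T_k$ \emph{letters}. A \emph{word} of length $|W|=i+j\geq0$ is a formal string
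\[
W=(\oeps\p_{\alpha_1})\cdots(\oeps\p_{\alpha_i})(\eps T_{\beta_1})\cdots(\eps T_{\beta_j}),
\]
acting componentwise, and it is \emph{tangential} if $i=0$. Summing over all words, we define
\[
|f|_s=|f|_{s,\tau}\coloneqq\sum_W\mu_W\|Wf\|_{H^s},\qquad \mu_W=\mu_W(\tau)\coloneqq\frac{\tau^{|W|}}{|W|!}.
\]

\begin{lemma}[Equivalent norms]\label{L_norms}
For $s=r-1,r$ we have
\begin{gather}
|f|_s-\|f\|_{H^s}\leq C\eps\tau|f|_{s+1},\label{tail}\\
\oeps\int_0^\tau|f|_{s+1,\sigma}\,\dd\sigma\leq C|f|_{s,\tau}.\label{cauchy}
\end{gather}
Moreover, $|f|_r\simeq\|f\|_{\tX}$, $|f|_{r+1}\simeq\|f\|_{\oY}$, and $|f|_r+\tau|f|_{r+1}\lec\|f\|_{\tY}$.
\end{lemma}

\begin{proof}
Set $N_{n,s}\coloneqq\sum_{|W|=n}\|Wf\|_{H^s}$. A word of length $n+1$ is a letter followed by a word of length $n$, and $\oeps\p_kW$ is a word whenever $W$ is. Hence, for $0\leq s\leq r$,
\[
N_{n+1,s}\leq C\eps N_{n,s+1},\qquad \oeps N_{n,s+1}\leq C(N_{n,s}+N_{n+1,s}).
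\]
Multiplying by $\tau^{n+1}/(n+1)!$ and summing gives \eqref{tail} and \eqref{cauchy}. The same two inequalities give $N_{n,s}\simeq N_{n,0}+\cdots+N_{n+s,0}$. As $\tau^n/n!$ is nonincreasing in $n$, it follows that
\[
|f|_s\simeq\|f\|_{H^{s-1}}+\sum_{m\geq s}\frac{\tau^{m-s}}{(m-s)!}N_{m,0},\qquad s=r,r+1.
\]
Since $1/(m-s)!\simeq m^s/m!$, the sum is comparable to $\|f\|_X$ for $s=r$ and to $\|f\|_Y$ for $s=r+1$. This gives the two equivalences, and the last claim follows from them and \eqref{tail}.
\end{proof}

\subsection{Proof of Theorem~\ref{T01}}

The theorem follows from the product estimates
\begin{gather}
|f\cdot\na g|_r\leq C|f|_r|g|_{r+1},\qquad |p|_r\leq C|\na p|_r\quad\text{if }\textstyle\int_\Omega p=0,\label{product}\\
\sum_W\mu_W\|[W,f\cdot\na]g\|_{H^r}\leq C\eps\tau\bigl(|f|_{r+1}|g|_r+|f|_r|g|_{r+1}\bigr),\label{commutator}
\end{gather}
which are proved in Section~\ref{sec_product}, and the pressure estimates
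\begin{gather}
|\QQ f|_r\leq C|f|_r,\label{pressure}\\
|\QQ(v\cdot\na v)|_r\leq C|v|_r\bigl(|v|_r+\tau|v|_{r+1}\bigr)\quad\text{if }\QQ v=0,\label{pressure2}
\end{gather}
which are proved in Section~\ref{sec_pressure}.

\medskip\noindent\emph{Step 1. Existence.}
Let $M\geq\max\{1,\tau_0/t_*\}$, and consider the Banach space of fields $z$ on $(0,T_0)\times\Omega$ with
\[
\NORM{z}\coloneqq\esssup_{t\in(0,T_0)}|z|_r+M\int_0^{T_0}|z|_{r+1}\,\dd t<\infty .
\]
If $z(t)=z_0+\int_0^th$, then $|z(t)|_{s,\tau(t)}\leq|z_0|_{s,\tau(t)}+\int_0^t|h(t')|_{s,\tau(t)}\,\dd t'$. For $s=r$ we use that $\tau$ decreases. For $s=r+1$ we integrate in $t$, exchange the integrals, and apply \eqref{cauchy} with $\sigma=\tau(t)$. This gives, uniformly in $M$,
\begin{equation}\label{linear}
\NORM{z}\lec|z_0|_{r,\tau_0}+\int_0^{T_0}|h|_r\,\dd t .
\end{equation}
Set
\[
B(z,z')(t)\coloneqq-\int_0^t\PP(z\cdot\na z')\,\dd t',\qquad
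u_{\rm lin}(t)\coloneqq v_0+\ou(0)+\int_0^t\QQ\,\p_t\ou\,\dd t'.
\]
By \eqref{linear}, \eqref{product}, \eqref{pressure}, and \eqref{data}, there are $C_0,\Lambda>0$, independent of $M$, such that
\begin{equation}\label{bilinear}
\NORM{B(z,z')}\leq C_0M^{-1}\NORM{z}\,\NORM{z'},\qquad \NORM{u_{\rm lin}}\leq\Lambda .
\end{equation}
For $M\geq M_0\coloneqq\max\{1,\tau_0/t_*,8C_0\Lambda\}$, the map $u\mapsto u_{\rm lin}+B(u,u)$ is therefore a contraction of the ball $\NORM{u}\leq2\Lambda$. If $u$ is its fixed point, then
\begin{equation}\label{projected}
v\coloneqq u-\ou=v_0-\int_0^t\PP(u\cdot\na u+\p_t\ou)\,\dd t' .
\end{equation}
Hence $\QQ v=0$, and $v$ is a solution with $\na p=-\QQ(u\cdot\na u+\p_t\ou)$. By \eqref{product} and \eqref{pressure}, the norms $|\p_tv|_r$, $|\na p|_r$, and $|p|_r$ are integrable on $(0,T_0)$, and $\NORM{v}<\infty$ by \eqref{linear}. This proves \eqref{integrable}. It also shows that $|v(t)-v(t')|_{r,\tau(t)}\leq\int_{t'}^t|\p_tv|_r\to0$ as $t-t'\to0^+$.

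\medskip\noindent\emph{Step 2. Uniqueness.}
Applying $\PP$ to the equation shows that every solution satisfies \eqref{projected}. Suppose that $u=v+\ou$ and $u'=v'+\ou$ come from two solutions, and that $[0,t_1]$, with $t_1<T_0$, is the largest initial interval on which they agree. Choose $t_2\in(t_1,T_0)$ and set $\sigma\coloneqq\tau(t_2)/2$. On $[t_1,t_2]$ both fields are bounded in $|\cdot|_{r,2\sigma}$, and hence in $|\cdot|_{r+1,\sigma}$ by \eqref{cauchy}. For large $M'$, define $\NORM{\cdot}$ and $B$ on $[t_1,t_1+\sigma/M']$, with $M'$ in place of $M$ and the radius $\sigma-M'(t-t_1)$. Then $\NORM{u}$ and $\NORM{u'}$ are bounded independently of $M'$. Since $u-u'=B(u-u',u)+B(u',u-u')$, the bound \eqref{bilinear} forces $u=u'$ on this interval once $M'$ is large enough. This contradicts the choice of $t_1$.

\medskip\noindent\emph{Step 3. The a~priori estimate.}
Take $M>M_0$. By Step~2, $v$ is a restriction of the solution corresponding to $M_0$, whose radius at time $T_0$ is positive. Thus each $\|\p^iT^jv\|$ is absolutely continuous on $[0,T_0]$. The time derivatives of the terms of $\|v\|_{\tX}$ have absolute sum at most $\|\p_tv\|_{\tX}+M\|v\|_Y\in L^1(0,T_0)$. Hence $\|v\|_{\tX}$ is absolutely continuous and may be differentiated term by term. The derivatives of the weights $c_{ij}$ contribute exactly $\dot\tau\|v\|_Y$.

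For the other contributions, we write \eqref{projected} as
\[
\p_tv+v\cdot\na v=R\coloneqq\QQ(v\cdot\na v)-\PP\bigl(v\cdot\na\ou+\ou\cdot\na v+\ou\cdot\na\ou+\p_t\ou\bigr).
\]
Let $W$ be a word, and let $U$ be either a word of length $r$ or a partial derivative of order at most $r$. Then
\[
(\p_t+v\cdot\na)UWv=UWR-U[W,v\cdot\na]v-[U,v\cdot\na]Wv .
\]
Now $[U,v\cdot\na]z$ is a sum of products $\p^\gamma v_k\,\p^\delta z$ with bounded coefficients, where $|\gamma|,|\delta|\leq r$ and $|\gamma|+|\delta|\leq r+1$. Since $H^{s_1}\cdot H^{s_2}\subset L^2$ for $s_1,s_2\geq0$ with $s_1+s_2>d/2$, its $L^2$ norm is at most $C\|v\|_{H^r}\|z\|_{H^r}$. As $\QQ v=0$, the operator $v\cdot\na$ is skew-symmetric, and testing with $UWv$ gives
\[
\frac{\dd}{\dd t}\|UWv\|\leq C\bigl(\|WR\|_{H^r}+\|[W,v\cdot\na]v\|_{H^r}+\|v\|_{H^r}\|Wv\|_{H^r}\bigr).
\]
Every word of length $n+r$ has the form $UW$ with $|U|=r$, and it enters $\|v\|_X$ with the weight $(n+r)^r\tau^n/(n+r)!\leq C\mu_W$. The norm $\|v\|_{H^r}$ is covered by taking $W$ empty. Summing and using \eqref{commutator}, we get
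\[
\frac{\dd}{\dd t}\|v\|_{\tX}-\dot\tau\|v\|_Y\leq C\bigl(|R|_r+\tau|v|_r|v|_{r+1}+|v|_r^2\bigr).
\]
By \eqref{product}, \eqref{pressure}, and \eqref{pressure2},
\[
|R|_r\leq C\Bigl(|v|_r\bigl(|v|_r+\tau|v|_{r+1}\bigr)+|v|_r|\ou|_{r+1}+|\ou|_r|v|_{r+1}+|\ou|_r|\ou|_{r+1}+|\p_t\ou|_r\Bigr),
\]
and Lemma~\ref{L_norms} turns the last two inequalities into \eqref{apriori}.\qed

\begin{remark}\label{R_all}
As $M>M_0$, near any $t\in(0,T_0]$ the solution is bounded in $|\cdot|_{r,\sigma}$ for some $\sigma>\tau(t)$. The series defining its norms in \eqref{apriori} thus converge uniformly there, and their sums are continuous. If the norms of $\ou$ and $\p_t\ou$ are continuous as well, then \eqref{apriori} holds at every such $t$, with upper Dini derivatives. At $t=0$ the hypotheses allow $\|v_0\|_{Y(\tau_0)}=\infty$.
\end{remark}

\subsection{Product estimates}\label{sec_product}

From now on all functions are smooth on $\oO$, as is automatic when $|f|_{s,\tau}<\infty$ and $\tau>0$. Given a word $W$ and $I\subset\{1,\ldots,|W|\}$, the letters of $W$ in the positions $I$ form a word $W_I$, and the Leibniz rule reads $W(fg)=\sum_IW_If\,W_{I^c}g$. Two given words $U,V$ occur as $W_I,W_{I^c}$ for at most $\binom{|U|+|V|}{|U|}$ pairs $(W,I)$, because $I$ then determines~$W$. Hence, for any nonnegative functions $x,y$ on words,
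\begin{equation}\label{count}
\sum_W\mu_W\sum_Ix(W_I)\,y(W_{I^c})\leq\Bigl(\sum_U\mu_Ux(U)\Bigr)\Bigl(\sum_V\mu_Vy(V)\Bigr).
\end{equation}
In particular,
\begin{equation}\label{algebra}
|fg|_s\leq C|f|_s|g|_s,\qquad s=r-1,r .
\end{equation}

We shall twice absorb a term that is not yet known to be finite, and we justify this by \emph{truncation}. The inequalities \eqref{tail} and \eqref{count} remain true if all sums over words, including those defining $|\cdot|_s$, are restricted to lengths at most $m$. The same then holds, with constants independent of $m$, for all estimates of this subsection. The proof of \eqref{cauchy} shows that it holds with the left-hand side truncated at $m-1$ and the right-hand side at $m$. We absorb in the truncated sums and then let $m\to\infty$.

Given $d\times d$ matrices $A_1,\ldots,A_K$, analytic near $\oO$, let $W^A$ be obtained from $W$ by replacing each $T_k$ with $T_k+A_k$. In the next lemma the constants and the smallness of $\eps$ also depend on $A$ and $a$. We only use it for finitely many choices, all determined by $T$.

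\begin{lemma}[Zeroth order perturbations]\label{L_twist}
If $\eps$ is small, then $|a|_{r+1}\leq C$ for a function $a$ analytic near $\oO$, and
\begin{equation}\label{twist}
\sum_W\mu_W\|(W^A-W)f\|_{H^s}\leq C\eps\tau|f|_s,\qquad s=r-1,r,r+1 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $a$ to be matrix valued. For some $\rho>0$, the functions $a$, $b_k$, and $A_k$ are bounded and holomorphic in the complex $2\rho$-neighborhood of $\oO$. Let $|W|=n\geq1$, and shrink the neighborhood by $\rho/n$ at each letter of $W^A$. By Cauchy's inequality, each letter increases the supremum by a factor of at most $C\eps n$. Thus $W^Aa$ is bounded by $C(C\eps n)^n$ in the $\rho$-neighborhood, and so $\|W^Aa\|_{H^{r+1}}\leq C(C\eps)^nn!$. There are at most $(d+K)^n$ words of length $n$, whence
\begin{equation}\label{coeff}
\sum_{|W|\geq1}\mu_W\|W^Aa\|_{H^{r+1}}\leq C\sum_{n\geq1}(C\eps\tau)^n\leq C\eps\tau .
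\end{equation}
The first claim is the case $A=0$. Next, $(T_k+A_k)(af)=((T_k+A_k)a)f+a\,T_kf$, so by induction $W^A(af)=\sum_I(W_I^Aa)\,W_{I^c}f$. For the identity matrix $a=\mathrm{Id}$ this says that
\[
(W^A-W)f=\sum_{I\neq\emptyset}(W_I^A\,\mathrm{Id})\,W_{I^c}f,
\]
and \eqref{twist} follows from \eqref{count} and \eqref{coeff}.
\end{proof}

The two perturbations we need are the Lie derivatives
\[
(T_k^\flat f)_i\coloneqq T_kf_i+f\cdot\p_ib_k,\qquad
T_k^\sharp f\coloneqq T_kf-f\cdot\na b_k+(\dv b_k)f ,
\]
and we write $W^\flat$ and $W^\sharp$ for the corresponding $W^A$. For scalar $\phi$ we have $\na T_k\phi=T_k^\flat\na\phi$, and hence
\begin{equation}\label{flat}
\na W\phi=W^\flat\na\phi .
\end{equation}

\begin{lemma}[Product estimates]\label{L_product}
If $\eps$ is small, then \eqref{product} and \eqref{commutator} hold, and
\begin{equation}\label{grad}
|\na g|_s\leq C|g|_{s+1},\qquad s=r-1,r .
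\end{equation}
\end{lemma}

\begin{proof}
We may assume that $g$ is scalar. By \eqref{flat} and \eqref{twist}, $|\na g|_s\leq C|g|_{s+1}+C\eps|\na g|_s$, and absorbing the last term gives \eqref{grad}. With \eqref{algebra}, this proves the first inequality in \eqref{product}. For the second, we split off the first letter of each nonempty word and use \eqref{flat}, \eqref{twist}, and Poincar\'e's inequality to get
\[
|p|_r\leq\|p\|_{H^r}+C\sum_V\mu_V\|\na Vp\|_{H^r}\leq C|\na p|_r .
\]
Finally, \eqref{flat} gives
\[
[W,f\cdot\na]g=\sum_{I\neq\emptyset}W_If\cdot W_{I^c}\na g+f\cdot(W-W^\flat)\na g .
\]
Since $H^{r-1}$ is an algebra, $\|\phi\psi\|_{H^r}\leq C(\|\phi\|_{H^r}\|\psi\|_{H^{r-1}}+\|\phi\|_{H^{r-1}}\|\psi\|_{H^r})$. By \eqref{count} and \eqref{twist}, the left-hand side of \eqref{commutator} is thus at most
\[
C\bigl(|f|_r-\|f\|_{H^r}\bigr)|\na g|_{r-1}+C\bigl(|f|_{r-1}-\|f\|_{H^{r-1}}\bigr)|\na g|_r+C\eps\tau\|f\|_{H^r}|\na g|_r ,
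\]
and we conclude by \eqref{tail} and \eqref{grad}.
\end{proof}

\subsection{Pressure estimate}\label{sec_pressure}

By \eqref{flat}, $W^\flat$ maps gradients to gradients. Since $b_k\cdot\nn=0$, integration by parts gives
\[
\int_\Omega T_k^\sharp w\cdot\na\phi=-\int_\Omega w\cdot T_k^\flat\na\phi=-\int_\Omega w\cdot\na T_k\phi,
\]
so $T_k^\sharp$ preserves the fields orthogonal to gradients. In other words,
\begin{equation}\label{invariance}
\PP\,W^\flat\QQ=0\quad\text{for all }W,\qquad\qquad \QQ\,W^\sharp\PP=0\quad\text{for tangential }W.
\end{equation}
We also need two consequences of \eqref{neumann}.

\begin{lemma}[Derivative reduction]
For all vector fields $h$, and for $v,w$ with $\QQ v=\QQ w=0$,
\begin{gather}
\|\QQ\,\p_kh\|_{H^r}\leq C\Bigl(\|\dv h\|_{H^r}+\sum_l\|T_lh\|_{H^r}\Bigr),\label{normal}\\
\|\QQ(v\cdot\na w)\|_{H^r}\leq C\|v\|_{H^r}\|w\|_{H^r}.\label{temam}
\end{gather}
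\end{lemma}

\begin{proof}
We have $\dv\p_kh=\p_k\dv h$ and $\nn\cdot\p_kh=\nn_k\dv h+\sum_i(\nn_i\p_k-\nn_k\p_i)h_i$. Each $\nn_i\p_k-\nn_k\p_i$ is tangent to $\p\Omega$, so on $\p\Omega$ it is a combination of the $T_l$ with smooth coefficients. Now \eqref{neumann} and the trace theorem give \eqref{normal}. For \eqref{temam}, extend $\nn$ smoothly to $\oO$. Then $\dv(v\cdot\na w)=\sum_{i,j}\p_iv_j\p_jw_i$ in $\Omega$, and $(v\cdot\na w)\cdot\nn=-(v\cdot\na\nn)\cdot w$ on $\p\Omega$, because the tangential derivative $v\cdot\na(w\cdot\nn)$ vanishes there. We apply \eqref{neumann} again.
\end{proof}

\begin{lemma}[The pressure estimate]\label{L_pressure}
If $\eps$ and $\oeps/\eps$ are small, then
\begin{equation}\label{main}
|\QQ f|_r\leq C|\dv f|_{r-1}+C\sum_{W\text{ tangential}}\mu_W\|\QQ\,W^\sharp f\|_{H^r},
\end{equation}
and \eqref{pressure} and \eqref{pressure2} hold.
\end{lemma}

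\begin{proof}
Set $g\coloneqq\QQ f$, truncate the sums at length $m$, and write $Wg=\PP Wg+\QQ Wg$. By \eqref{invariance},
\[
\PP Wg=\PP(W-W^\flat)g,\qquad\text{and}\qquad
\QQ Wg=\QQ\,W^\sharp f+\QQ(W-W^\sharp)g\quad\text{if $W$ is tangential}.
\]
By \eqref{twist}, the two differences contribute at most $C\eps|g|_r$ to $|g|_r$.

It remains to bound $\QQ Wg$ for $W=\oeps\p_kV$, where $V$ is a word with $|V|\leq m-1$. We apply \eqref{normal} to $h=Vg$ and move $\dv$ and $T_l$ to the right of $V$. As $\dv g=\dv f$, we obtain
\[
\|\QQ Wg\|_{H^r}\leq C\,\frac{\oeps}{\eps}\sum_l\|V(\eps T_l)g\|_{H^r}
+C\oeps\Bigl(\|V\dv f\|_{H^r}+\sum_L\|[V,L]g\|_{H^r}\Bigr),
\]
where $L$ ranges over $\p_1,\ldots,\p_d,T_1,\ldots,T_K$. Since $V(\eps T_l)$ is a word of the same length as $W$, the first term contributes at most $C(\oeps/\eps)|g|_r$. The coefficients of $L$ are analytic, so Lemma~\ref{L_twist} and \eqref{commutator} give $\sum_V\mu_V(\sigma)\|[V,L]g\|_{H^r}\leq C\eps|g|_{r+1,\sigma}$. As $\mu_W(\tau)=\int_0^\tau\mu_V(\sigma)\,\dd\sigma$, the second term contributes at most
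\[
C\oeps\int_0^\tau\bigl(|\dv f|_{r,\sigma}+\eps|g|_{r+1,\sigma}\bigr)\,\dd\sigma\leq C|\dv f|_{r-1}+C\eps|g|_r ,
\]
by \eqref{cauchy}; here the integrand is truncated at $m-1$. Altogether, $|g|_r$ is bounded by the right-hand side of \eqref{main} plus $C(\eps+\oeps/\eps)|g|_r$. We absorb this term and let $m\to\infty$, which proves \eqref{main}.

The estimate \eqref{pressure} follows from \eqref{main}, \eqref{grad}, \eqref{neumann}, and \eqref{twist}. For \eqref{pressure2}, take $f=v\cdot\na v$ with $\QQ v=0$. Then $\dv f=\sum_{i,j}\p_iv_j\p_jv_i$, so that $|\dv f|_{r-1}\leq C|v|_r^2$ by \eqref{algebra} and \eqref{grad}. For tangential $W$ we write
\[
W^\sharp f=v\cdot\na W^\sharp v+(W^\sharp-W)f+[W,v\cdot\na]v-v\cdot\na(W^\sharp-W)v .
\]
We have $\QQ\,W^\sharp v=0$ by \eqref{invariance}, so by \eqref{temam} and \eqref{twist} the first term contributes at most $C|v|_r^2$ to the sum in \eqref{main}. Each of the other three contributes at most $C\tau|v|_r|v|_{r+1}$, by \eqref{twist}, \eqref{product}, and \eqref{commutator}.
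\end{proof}

This completes the proof of Theorem~\ref{T01}.

\section{The case of a flat domain}

The proof applies without change to the channel $\mathbb{T}^{d-1}\times(0,1)$, with $T_k=\p_k$ for $k<d$. It also covers the variant of \eqref{norms} used in \cite{KOS} on $\mathbb{T}\times(0,1)$, in which $\oeps^{\,i}\eps^j\|\p^iT^jf\|$ is replaced by $\eps^i\|\p_2^i\p_1^jf\|$. For this, take the words to be $(\eps\p_2)^i\p_1^j$, so that the pair $(\oeps,\eps)$ of Section~\ref{sec_gen} becomes $(\eps,1)$. The letters commute, so a letter times a word is a word, and Lemma~\ref{L_norms} is unchanged. Moreover, $W^\flat=W^\sharp=W$ and $[W,\p_k]=0$. Thus Lemma~\ref{L_twist} is not needed, and the only term left to absorb is the one with the factor $\oeps/\eps$ in Lemma~\ref{L_pressure}, which is now $C\eps|g|_r$.

\end{document}
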